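\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mW}{\mathrm{W}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Bout}{\mathscr{B}^{\mathrm{out}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vect}{\operatorname{span}}
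\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE On uniqueness for time-harmonic problems\\[6pt] in a perforated strip for a thin plate model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\noindent\textbf{Abstract.}
We consider flexural waves in an infinite Kirchhoff-Love strip, simply supported or clamped, which contains a hole with a free edge. Bourgeois, Chesnel and Fliss proved that the scattering problem is of Fredholm type away from the threshold wavenumbers $k_1<k_2<\dots$, and left uniqueness open. We prove that for a generic hole the problem is uniquely solvable at every $k\ge k_1$, thresholds included. We also determine the size of the exceptional sets. For each $k\in(k_n;k_{n+1}]$, the smooth holes for which uniqueness fails form a set of codimension exactly $2n+1$, and the union of these sets over the band has codimension exactly $2n$. In particular, every wavenumber is exceptional for some hole. For an arbitrary hole, the exceptional wavenumbers have no finite accumulation point. The proofs rely on rapidly oscillating deformations of the free edge and on a construction with small resonant plates attached to it.

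\section{Introduction}

In the time-harmonic regime, the bending of a Kirchhoff-Love plate is governed by the equation $\Delta^2u-k^4u=f$. When the plate is an infinite strip, radiation conditions have to be added. Bourgeois, Chesnel and Fliss \cite{BCF} formulated them for a simply supported or clamped strip containing a free hole. They proved \cite[Theorems 4.2 and 5.4]{BCF} that the resulting operator is Fredholm of index zero when $k$ is not one of the thresholds $k_1<k_2<\dots$. Unique solvability is then equivalent to the absence of trapped modes, and their article ends by asking when such modes are absent and whether they can occur. Trapped modes below cut-off were computed by Porter \cite{Por} for a circular hole in a simply supported strip, and the discrete spectrum of locally perturbed strips is studied in \cite{BaNa}. Above $k_1$, a trapped mode corresponds to an eigenvalue embedded in the continuous spectrum. We know of no earlier uniqueness result for the perforated strip which covers this whole range.

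Embedded eigenvalues are expected to be unstable; see \cite{CdV} for a classical result on metric perturbations. For potentials, Derks, Maad and Sandstede \cite{DMS} (bilaplacian on a cylinder) and Agmon, Herbst and Maad Sasane \cite{AHM} (abstract setting) showed that the small perturbations which preserve a simple embedded eigenvalue form a manifold. Its codimension is the multiplicity of the continuous spectrum. The abstract result assumes that the perturbations couple the trapped mode to all the scattering states. Related local results for acoustic and optical structures can be found in \cite{Naz,AYLL,LuZh}.

In the present article the material is homogeneous and only the shape of the hole varies. For both boundary conditions, we establish the following results, where $k_0:=0$.
\begin{itemize}
\item[$i)$] For every hole, the problem is uniquely solvable except at a locally finite set of wavenumbers.
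\item[$ii)$] For a generic hole of class $\sC^{1,1}$, or $\sC^m$ with $2\le m\le\infty$, it is uniquely solvable at \emph{all} $k\ge k_1$.
\item[$iii)$] The smooth holes for which uniqueness fails at a given $k\in(k_n;k_{n+1}]$ form a set of codimension exactly $2n+1$. Those for which it fails somewhere in this band form a set of codimension exactly $2n$.
\end{itemize}
No simplicity or coupling hypothesis is made. In $ii)$, the word ``generic'' cannot be removed and $k_1$ cannot be lowered.

Result $i)$ is obtained by standard means: the theory of Kondratiev \cite{Kon,NaPl}, as in \cite{BCF}, and a square root parameter at thresholds, as in \cite{Gui}. The main difficulty lies in $ii)$ and $iii)$. On a free edge, the density which measures the coupling is an indefinite form in the solutions and their second derivatives, so that unique continuation does not prevent it from vanishing. We show that it can vanish on an arc only for a set of holes of infinite codimension. For this we follow Henry's method of rapidly oscillating solutions \cite{Hen}, applied to a chain of five overdetermined conditions. To prove that the codimensions are exact, we attach $2n+1$ resonant plates to the edge and tune them by a degree argument. Tuned resonators are a familiar tool in acoustic waveguides \cite{Che}, and degree theory is applied to embedded eigenvalues in \cite{LuZh}.

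The article is organized as follows. Section \ref{SecSetting} introduces the problem and the spaces of holes. The modes of the strip are described in Section \ref{SecModes}. Section \ref{SecGiven} deals with a fixed hole, and Section \ref{SecGeneric} with generic holes. Trapped modes are constructed in Section \ref{SecTrapped}, and Section \ref{SecConclusion} lists some open questions. Our main results are Theorem \ref{ThmGeneric} (generic well-posedness) and Theorem \ref{ThmSharp} (exactness of the codimensions).

\section{Setting of the problem}\label{SecSetting}

Set $I:=(0;1)$ and $\Om:=\R\times I$. A \emph{hole} is the bounded domain $\sO$ enclosed by a $\sC^{1,1}$ Jordan curve $\Gamma\subset\Om$. We write $D:=\Om\setminus\overline{\sO}$ and fix a Poisson ratio $\nu\in(-1;1)$. For $k>0$ and $\la:=k^4$, the problem is
\begin{equation}\label{Pb}
\left\{\begin{array}{rcll}
\Delta^2u-\la u&=&f&\mbox{in }D\\
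u=Cu&=&0&\mbox{on }\partial\Om\\
Mu=Nu&=&0&\mbox{on }\Gamma\\
\multicolumn{4}{c}{u\mbox{ is outgoing.}}
\end{array}\right.
\end{equation}
Here $C=\partial_{yy}$ (simply supported strip) or $C=\partial_y$ (clamped strip). Unless otherwise stated, everything applies to both cases. On $\Gamma$, we denote by $s$ the arclength, by $\tau$ the corresponding unit tangent and by $\bn$ the unit normal pointing out of $D$. With $u_{\bn\tau}:=\nabla^2u(\bn,\tau)$ and so on, the free edge operators are
\[
Mu=u_{\bn\bn}+\nu u_{\tau\tau},\qquad Nu=-\partial_\bn\Delta u-(1-\nu)\partial_su_{\bn\tau}.
\]
All forms and duality pairings are bilinear. Define
\[
Q(u,v):=\nu\Delta u\,\Delta v+(1-\nu)\nabla^2u:\nabla^2v-\la uv,\qquad b_D(u,v):=\int_DQ(u,v)\,dxdy.
\]
We have $Q(u,\overline u)+\la|u|^2\ge(1-|\nu|)|\nabla^2u|^2$. For $\Gamma$ smooth, $u$ locally in $\mH^4$ and $v\in\sC^\infty_0(\Om)$, Green's formula reads
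\begin{equation}\label{Green}
b_D(u,v)=\int_D(\Delta^2u-\la u)v\,dxdy+\int_\Gamma(Nu\,v+Mu\,\partial_\bn v)\,ds.
\end{equation}

We parametrize the holes by their edges. Let $\sE^m:=\sC^m(\R/2\pi\mathbb Z;\R^2)$ for $2\le m\le\infty$ or $m=(1,1)$, and let $\sH^m\subset\sE^m$ be the open set of embeddings with values in $\Om$. We say that $S\subset\sE^\infty$ has \emph{codimension at least} $d$ if it is covered by countably many sets
\begin{equation}\label{Piece}
\{\gamma\,|\,\mbox{there is }a\in\R^r\mbox{ such that }(\gamma,a)\in\mathscr U\mbox{ and }G(\gamma,a)=0\},
\end{equation}
where $r\in\N$, $\mathscr U$ is open in $\sE^4\times\R^r$, and $G:\mathscr U\to\R^{r+d}$ is a $\sC^1$ submersion (compare with \cite{BeMa}). The codimension is \emph{exactly} $d$ if it is at least $d$ but not at least $d+1$. It is \emph{infinite} if it is at least $d$ for all $d$.

Lemma \ref{LemSard} in the Appendix shows that a set of codimension at least $d$ is avoided by a generic translate of any affine family with fewer than $d$ parameters. In particular, a set of codimension at least one is meagre. It also has probability zero for any random smooth curve whose real Fourier coefficients are independent and have densities.

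\section{Modal exponents and weighted spaces}\label{SecModes}

Let $\mW(I)$ be $\mH^2(I)\cap\mH^1_0(I)$ in the simply supported case and $\mH^2_0(I)$ in the clamped case. For $\sigma\in\Cplx$, let $\sL(\sigma):\mW(I)\to\mW(I)^*$ be associated with the form $\int_I(\varphi''\psi''+2\sigma\varphi'\psi'+\sigma^2\varphi\psi)\,dy$. The function $e^{i\xi x}\varphi(y)$ solves the homogeneous problem in $\Om$ if and only if $\sL(\xi^2)\varphi=\la\varphi$.

\begin{proposition}\label{PropModes}
For $\sigma\ge0$, the eigenvalues $0<\mu_1(\sigma)<\mu_2(\sigma)<\dots$ of $\sL(\sigma)$ are simple. They and the real eigenfunctions $\varphi_p(\sigma)$, normalized in $\mL^2(I)$, extend holomorphically near $[0;+\infty)$. Moreover $\mu_p'(\sigma)=2\|d_y\varphi_p(\sigma)\|^2_{\mL^2(I)}+2\sigma>0$.
\end{proposition}
\begin{proof}
In the simply supported case, $\mu_p(\sigma)=(\pi^2p^2+\sigma)^2$ and $\varphi_p=\sqrt2\sin(\pi py)$. In the clamped case, a multiple eigenvalue $\mu>\sigma^2$ would have an eigenfunction with $\varphi(0)=\varphi'(0)=\varphi''(0)=0$. This would be a multiple of $\sinh(ay)/a-\sin(by)/b$, where $a^2=\sqrt\mu+\sigma$ and $b^2=\sqrt\mu-\sigma$. But this function is positive at $y=1$. The rest is perturbation theory for a simple eigenvalue.
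\end{proof}

The thresholds are the numbers $k_p:=\mu_p(0)^{1/4}$. Given $k\ge0$, let $P$ be the number of $p\ge1$ such that $k_p\le k$. By Proposition \ref{PropModes}, the real $\xi$ for which $\sL(\xi^2)-k^4$ is not invertible are $\pm\eta_1,\dots,\pm\eta_P$, where $\eta_1>\dots>\eta_P\ge0$ and $\mu_p(\eta_p^2)=k^4$. This confirms the count observed numerically in \cite[Remark 3.2]{BCF}. Define
\[
w_p^\pm(x,y):=e^{\pm i\eta_px}\varphi_p(\eta_p^2)(y),\qquad p=1,\dots,P.
\]
Let $\sM$ be the span of these modes. If $k=k_P$ is a threshold, then $w_P^+=w_P^-$, and we add $xw_P^+$ to $\sM$. In all cases $\dim\sM=2P$.

For $|\Im m\,\xi|\le1$ and $|\Re e\,\xi|$ large, $\sL(\xi^2)-\la$ is uniformly coercive for the norm $\|\varphi''\|+|\xi|\|\varphi'\|+|\xi|^2\|\varphi\|$. By the analytic Fredholm theorem, its inverse is meromorphic, with finitely many poles in $\{|\Im m\,\xi|\le1\}$. We fix $\beta\in(0;1)$ such that the $\pm\eta_p$ are the only poles with $|\Im m\,\xi|\le\beta$. Near $\pm\eta_p$, we have
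\begin{equation}\label{Pole}
(\sL(\xi^2)-\la)^{-1}=\frac{\langle\,\cdot\,,\varphi_p(\xi^2)\rangle\,\varphi_p(\xi^2)}{\mu_p(\xi^2)-\la}+\mbox{a holomorphic term}.
\end{equation}
This remains true, with the same $\beta$, for complex $\la$ close to $k^4$. The poles are then the nearby roots of $\mu_p(\xi^2)=\la$, and $\sM$ is defined with the corresponding modes.

Let $\mW_0$ be the space of $u\in\mH^2(D)$ such that $u=0$ on $\partial\Om$, and also $\partial_yu=0$ in the clamped case. Set $\mW_{\pm\beta}:=e^{\pm\beta\sqrt{1+x^2}}\,\mW_0$. The form $b_D$ defines operators $\sB_{\pm\beta}:\mW_{\pm\beta}\to\mW_{\mp\beta}^*$, each the transpose of the other. Take $L$ such that $\overline\sO\subset\{|x|<L\}$, and smooth functions $\chi^\pm(x)$ equal to $0$ for $\pm x\le L$ and to $1$ for $\pm x\ge2L$. Finally, set
\[
\mW^\dagger:=\mW_{-\beta}\oplus\chi^+\sM\oplus\chi^-\sM.
\]
For $w\in\sM$, the function $(\Delta^2-\la)(\chi^\pm w)$ has bounded support. Hence $\sB_\beta$ induces a bounded operator $\sB^\dagger:\mW^\dagger\to\mW_\beta^*$. The next statement is obtained as in \cite[Section 5]{BCF}. We recall the argument because we need it at thresholds, and with uniform constants.

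\begin{proposition}\label{PropKon}
1) There is a constant $C$, which depends on the hole only through $L$, such that
\begin{equation}\label{Apriori}
\|u\|_{\mW_{\pm\beta}}\le C\big(\|\sB_{\pm\beta}u\|_{\mW^*_{\mp\beta}}+\|u\|_{\mH^1(D\cap\{|x|<2L\})}\big),\qquad\forall u\in\mW_{\pm\beta}.
\end{equation}
2) If $u\in\mW_\beta$ and $\sB_\beta u\in\mW_\beta^*$, then $u\in\mW^\dagger$.
\end{proposition}
\begin{proof}
In the strip without hole, the Fourier transform in $x$ turns the operator into $\sL(\xi^2)-\la$. Its inverse is uniformly bounded, in the $\xi$-dependent norms, on the lines $\Im m\,\xi=\pm\beta$. By Plancherel's formula, the problem in $\Om$ is therefore well-posed with each of the weights $e^{\pm\beta x}$. This gives estimates for $\chi^\pm u$. For $(1-\chi^+-\chi^-)u$, we use the pointwise lower bound on $Q$. The commutators are supported in $\{L\le|x|\le2L\}$, and after one integration by parts they are controlled by the last term of \eqref{Apriori}. This proves 1).

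In 2), the function $\chi^+u$ solves the problem in $\Om$ with a source term which is admissible for both weights. The two corresponding solutions differ by the residues in $\{|\Im m\,\xi|<\beta\}$. By \eqref{Pole}, these belong to $\sM$; at a threshold, the double pole $\xi=0$ gives $w_P^+$ and $xw_P^+$. The same applies to $\chi^-u$.
\end{proof}

\section{Well-posedness for a given hole}\label{SecGiven}

\begin{proposition}\label{PropIndex}
The operators $\sB_{\pm\beta}$ are Fredholm and $\ind\sB_{-\beta}=-2P$.
\end{proposition}
\begin{proof}
By \eqref{Apriori} and Rellich's theorem, both operators have a closed range and a finite-dimensional kernel. Being transposes, they are Fredholm with opposite indices. By Proposition \ref{PropKon}, $\ker\sB^\dagger=\ker\sB_\beta$ and the range of $\sB^\dagger$ is the annihilator of $\ker\sB_{-\beta}$ in $\mW_\beta^*$. Thus $\ind\sB^\dagger=\ind\sB_\beta=-\ind\sB_{-\beta}$. On the other hand, $\ind\sB^\dagger=\ind\sB_{-\beta}+4P$.
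\end{proof}

A function $u$ is \emph{outgoing} if
\[
u=\sum_{p=1}^P\big(a_p^+(u)\chi^+w_p^++a_p^-(u)\chi^-w_p^-\big)+\tilde u,\qquad a_p^\pm(u)\in\Cplx,\quad\tilde u\in\mW_{-\beta}.
\]
Away from thresholds, this is the radiation condition of \cite{BCF}. At a threshold, it allows the standing wave and excludes the linearly growing one. Let $\Bout$ be the restriction of $\sB^\dagger$ to outgoing functions. Problem \eqref{Pb} means $\Bout u=f\in\mW_\beta^*$. We call $k$ \emph{exceptional} if $\Bout$ is not an isomorphism.

For $k\in(k_n;k_{n+1}]$, we shall also use the restriction $T:\mX\to\mW_\beta^*$ of $\sB^\dagger$ to
\[
\mX:=\mW_{-\beta}\quad\mbox{if }k<k_{n+1},\qquad\mX:=\mW_{-\beta}\oplus\vect(\chi^+w_{n+1}^+,\chi^-w_{n+1}^-)\quad\mbox{if }k=k_{n+1}.
\]
The operator $T$ commutes with complex conjugation. In both cases, Proposition \ref{PropIndex} gives
\begin{equation}\label{IndT}
\ind T=-2n.
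\end{equation}
We set $\sK:=\ker\sB_\beta$. By Proposition \ref{PropKon}, this is the space of solutions of the homogeneous problem with at most linear growth. Neither $\sK$ nor $\ker T$ depends on $\beta$. Note that $\sK$ contains $\ker T$, as well as the annihilator $\ker T^*\subset\mW_\beta$ of the range of $T$.

\begin{theorem}\label{ThmGiven}
Let $\sO$ be any hole.\\
1) For all $k>0$, $\Bout$ is Fredholm of index zero, $\ker\Bout=\ker T$, and the range of $\Bout$ is the annihilator of $\ker T$.\\
2) Every bounded interval contains only finitely many exceptional wavenumbers.\\
3) If $k$ is not exceptional and $f\in\mW_\beta^*$, the solution in $\mW_0$ of the problem with $\la=k^4+i\eps$ converges in $\mW_\beta$ to $(\Bout)^{-1}f$ as $\eps\to0^+$.
\end{theorem}
\begin{proof}
1) The index is given by Proposition \ref{PropIndex}. Take $\zeta\in\sC_0^\infty(\R)$ equal to $1$ near $0$, and set $\zeta_R:=\zeta(x/R)$. For outgoing $u$ and $v$, we have
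\begin{align*}
\langle\sB^\dagger u,\overline v\rangle-\langle\sB^\dagger\overline v,u\rangle&=\lim_{R\to+\infty}\big(b_D(u,\zeta_R\overline v)-b_D(\zeta_Ru,\overline v)\big)\\
&=-2i\sum_{p=1}^P\eta_p\,\mu_p'(\eta_p^2)\big(a_p^+(u)\overline{a_p^+(v)}+a_p^-(u)\overline{a_p^-(v)}\big).
\end{align*}
Indeed, the remainders and the terms containing $\zeta_R''$ do not contribute to the limit. Neither do the products of different modes, by the Riemann-Lebesgue lemma. For $u=v=w_p^\pm$, the integral over $I$ of the coefficient of $\zeta_R'$ is $\pm2i\eta_p\mu_p'(\eta_p^2)$, which gives the formula.

Taking $u=v\in\ker\Bout$, we get $a_p^\pm(u)=0$ whenever $\eta_p>0$, so that $u\in\ker T$. Taking $v\in\ker T$, we see that the range annihilates $\ker T$. Equality follows since the index is zero.

2) Exceptional wavenumbers other than thresholds give mutually orthogonal eigenfunctions in $\mL^2(D)$. So there are countably many of them.

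Fix $k\ge0$ and let $z\in\Cplx$ be small. If $k$ is not a threshold, set $\la(z):=k^4+z$. If $k=k_P$, set $\la(z):=\mu_P(z^2)$ and $\eta_P(z):=z$. Define the other $\eta_p(z)$ from $\mu_p(\eta_p(z)^2)=\la(z)$ by the implicit function theorem. Using the corresponding modes in the definition of $\Bout$, we obtain a holomorphic family of Fredholm operators of index zero
\[
\sB(z):\Cplx^{2P}\times\mW_{-\beta}\to\mW_\beta^*.
\]
For $z\ge0$, this is the operator $\Bout$ at the wavenumber $\la(z)^{1/4}$. Hence it is invertible for some small $z$, and the analytic Fredholm theorem shows that it is invertible for all small $z\ne0$.

Every real $\la$ close to $k^4$ is of the form $\la(z)$, where $z\in\R$ if $k$ is not a threshold, and $z\in[0;+\infty)\cup i[0;+\infty)$ otherwise. For such $z$ with $\la(z)>0$,
\begin{equation}\label{Implication}
\la(z)^{1/4}\mbox{ is exceptional}\quad\Longrightarrow\quad\sB(z)\mbox{ is not injective.}
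\end{equation}
This is clear for $z=0$. For $z\ne0$, there is a non-zero solution in $\mW_0$. Its decomposition from Proposition \ref{PropKon} contains only decaying modes, so it defines an element of $\ker\sB(z)$. Thus exceptional wavenumbers do not accumulate at $k$.

3) Write $k^4+i\eps=\la(z)$ with $\Im m\,z>0$. Since $\mu_p'>0$, all the $\eta_p(z)$ have a positive imaginary part. Therefore $\sB(z)^{-1}f$ gives the solution in $\mW_0$, and we can let $z$ tend to $0$.
\end{proof}

\section{Well-posedness for a generic hole}\label{SecGeneric}

From now on, all spaces are real unless otherwise stated. We introduce the exceptional sets
\[
\sS(k):=\{\gamma\in\sH^\infty\,|\,k\mbox{ is exceptional for }\gamma\},\qquad\sS_n:=\bigcup_{k\in(k_n;k_{n+1}]}\sS(k).
\]

\subsection{Deformations of the hole}

Fix $\gamma\in\sH^{1,1}$. We identify functions on $\Gamma$ with functions on the circle. We extend $h:\Gamma\to\R^2$ linearly to a vector field $\theta_h$ supported in a thin collar of $\Gamma$. If $\gamma$ is smooth, we take $\theta_h(\bx+t\bn(\bx)):=\zeta(t)h(\bx)$, where $\zeta$ is a cut-off function equal to $1$ near $0$. In general, we use charts in which $\Gamma$ is a graph. The extension is bounded for the norm of the Sobolev space $W^{2,3}$.

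For small $h$, the diffeomorphism $\Phi_h:=\mathrm{Id}+\theta_h$ maps $D$ onto the domain associated with $\gamma+h$. In dimension two, $W^{2,3}\subset\sC^1$ and $\mH^1\subset\mL^6$ locally. Hence composition with $\Phi_h$ preserves $\mH^2$, and the pulled back form depends analytically on $h\in W^{2,3}$. We write $T(h,\la)$ for the pull-back of $T$. When $k$ is a threshold, $\la$ is kept fixed.

Assume that $\gamma$ is smooth and that $h=V\bn$, with $V$ smooth. The elements of $\sK$ are smooth up to $\Gamma$. Differentiating under the change of variables, we get for $u\in\ker T$ and $\psi\in\ker T^*$
\begin{equation}\label{Hadamard}
\langle\partial_hT[h]u,\psi\rangle=\int_\Gamma VQ(u,\psi)\,ds-b_D(\theta_h\cdot\nabla u,\psi)-b_D(u,\theta_h\cdot\nabla\psi)=\int_\Gamma VQ(u,\psi)\,ds.
\end{equation}
This is Hadamard's formula for the free plate (see \cite{Buo} for bounded domains).

We say that $\gamma\in\sH^\infty$ is \emph{regular} if, for every $k>0$ and all non-zero $u,\psi\in\sK$, neither $u$ nor $Q(u,\psi)$ vanishes identically on an arc of $\Gamma$. The following proposition is the key step. It is proved in \S\ref{ParOsc}.

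\begin{proposition}\label{PropRegular}
The elements of $\sH^\infty$ which are not regular form a set of infinite codimension.
\end{proposition}

\subsection{Codimension of the exceptional sets}

\begin{theorem}\label{ThmGeneric}
1) Let $n\in\N$ and $k\in(k_n;k_{n+1}]$. Then $\sS(k)$ has codimension at least $2n+1$, and $\sS_n$ has codimension at least $2n$.\\
2) Let $m=(1,1)$ or $2\le m\le\infty$. For every $k_{\max}>k_1$, the holes without exceptional wavenumber in $[k_1;k_{\max}]$ form an open and dense subset of $\sH^m$. Consequently, for all holes in a dense $G_\delta$ subset of $\sH^m$, Problem \eqref{Pb} is well-posed at every $k\ge k_1$.
\end{theorem}
\begin{proof}
1) Let $\gamma\in\sS(k)$ be regular. By \eqref{IndT}, we can pick bases $u_1,\dots,u_\kappa$ of $\ker T$ and $\psi_1,\dots,\psi_{\kappa+2n}$ of $\ker T^*$, with $\kappa\ge1$. The Lyapunov-Schmidt reduction provides a matrix $E(h,\la)$ of size $(\kappa+2n)\times\kappa$, analytic near $(0,k^4)$, such that
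\begin{equation}\label{LS}
\dim\ker T(h,\la)=\dim\ker E(h,\la),\qquad\partial_hE_{ij}(0,k^4)[h]=\langle\partial_hT[h]u_j,\psi_i\rangle.
\end{equation}
Let $a$ belong to the unit sphere of $\R^\kappa$ and set $u:=\sum a_ju_j$. If $h\mapsto\partial_hE(0,k^4)[h]a$ were not onto, \eqref{Hadamard} would give a non-zero $\psi\in\ker T^*$ with $Q(u,\psi)=0$ on $\Gamma$. This is impossible, since $\gamma$ is regular. By compactness of the sphere, $G:=E(h,\la)a\in\R^{\kappa+2n}$ is a submersion with respect to $h$ for all $a$ and all $(h,\la)$ near $(0,k^4)$.

For fixed $\la$, there are $\kappa-1$ auxiliary parameters. So $\sS(k)$ has codimension at least $2n+1$ near $\gamma$. If $k<k_{n+1}$ and $\la$ varies, there are $\kappa$ parameters and we get codimension at least $2n$. Since $\sE^\infty\times\R$ is second countable, countably many such neighbourhoods cover all the exceptional pairs $(\gamma,k)$ with $\gamma$ regular and $k\in(k_n;k_{n+1})$. Adding $\sS(k_{n+1})$ and the set of Proposition \ref{PropRegular}, we obtain 1).

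2) If $k$ is not exceptional for $\gamma$, the pull-back of $\sB(z)$ is invertible for small $h$ and $z$. By \eqref{Implication}, the set of exceptional pairs $(\gamma,k)$ is closed. This proves openness.

Call a hole \emph{good} if it has no exceptional wavenumber in $[k_1;+\infty)$. By 1), the set $\sS(k_1)\cup\bigcup_{n\ge1}\sS_n$ has codimension at least one, so it is meagre. Thus smooth good holes are dense in $\sH^m$ for $2\le m\le\infty$. They are also dense for the $W^{2,3}$ norm.

It remains to treat $\sH^{1,1}$, in which smooth curves are not dense. We shall use the following fact:
\begin{itemize}
\item[$(\ast)$] an analytic function on a ball of $W^{2,3}$ which vanishes on a non-empty $\sC^{1,1}$-open subset vanishes identically.
\end{itemize}
It holds because $\sC^{1,1}$ is dense in $W^{2,3}$, so that all the derivatives vanish at a point of the subset.

Assume that a non-empty open set $\mathscr V\subset\sH^{1,1}$ contains no good hole. By Baire's theorem, we can suppose that every element of $\mathscr V$ has an exceptional wavenumber in a fixed set $J$, which is either a threshold or a compact interval in some $(k_n;k_{n+1})$ with $n\ge1$. Fix $\gamma\in\mathscr V$. It has finitely many exceptional wavenumbers in $J$. Near each of them, we perform the reduction \eqref{LS} and consider the analytic function $\det(E^\top E)$.

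If $J$ is a threshold, $(\ast)$ shows that this function vanishes for all small $h\in W^{2,3}$. This contradicts the density of smooth good holes.

Otherwise, these functions do not vanish identically in $\la$ at $h=0$, by Theorem \ref{ThmGiven}. Let $\varpi(h,\cdot)$ be the product of their Weierstrass polynomials in $\la$. Its coefficients are analytic in a ball of $W^{2,3}$ centred at $0$. It has a real root when $\gamma+h\in\mathscr V$, and it has none when $\gamma+h$ is good. The number of its distinct complex roots is maximal outside the zero set of a non-trivial analytic function, namely a minor of the Hankel matrix of its Newton sums. By $(\ast)$, this maximum is attained at some $h$ with $\gamma+h\in\mathscr V$. In a $W^{2,3}$ ball around this point, the distinct roots $\la_i(h)$ are analytic. Applying $(\ast)$ to $\prod_i\Im m\,\la_i(h)$, we find that this ball contains no good hole. This is again a contradiction.
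\end{proof}

\subsection{Rapidly oscillating deformations}\label{ParOsc}

This paragraph is devoted to the proof of Proposition \ref{PropRegular}. Fix $\gamma\in\sH^\infty$ and $k>0$.

\medskip\noindent\textit{Step 1. Parametrization of the solutions.}
Set $r:=\dim\sK$. Choose a finite-dimensional space $F\subset\sC_0^\infty(D)$ complementary to the range of $\sB_\beta$. Choose also a map $\Pi$, given by integration against $r$ functions of $\sC_0^\infty(D)$, which is an isomorphism from $\sK$ onto $\R^r$. We take the collar disjoint from the supports of all these functions. Let $\mathrm Z$ be the space of $u\in e^{\beta\sqrt{1+x^2}}\mH^4(D)$ such that $u=Cu=0$ on $\partial\Om$. By elliptic regularity, the map
\begin{equation}\label{Bordered}
(u,f)\mapsto(\Delta^2u-\la u-f,\ Mu,\ Nu,\ \Pi u)
\end{equation}
is an isomorphism from $\mathrm Z\times F$ onto $e^{\beta|x|}\mL^2(D)\times\mH^{3/2}(\Gamma)\times\mH^{1/2}(\Gamma)\times\R^r$ at $\la=k^4$. The ellipticity of the conditions $(M,N)$ is the invertibility of system \eqref{AB} below.

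The pull-back of \eqref{Bordered} by $\Phi_h$ depends smoothly on $(h,\la)\in\sE^4\times\R$. So for $(h,\la)$ near $(0,k^4)$ and $a\in\R^r$, there is a unique function $u(h,\la,a)$ in the deformed domain which corresponds to the data $(0,0,0,a)$. Its pull-back depends smoothly on the parameters in $\mathrm Z$, hence in $\sC^2$ near $\Gamma$. For smooth $h$, every element $u$ of the space $\sK$ associated with $(\gamma+h,\la)$ coincides with $u(h,\la,\Pi u)$.

Set $c:=1+\nu\in(0;2)$, and on the edge $p:=u_{\tau\tau}$, $q:=u_{\bn\tau}$. The traces $u$, $p$, $q$ of $u(h,\la,a)$ are smooth functions of $(h,\la,a)$, with values in the continuous functions on the circle. Since $Mu=0$, we have on the edge, for any $v$,
\begin{equation}\label{Qedge}
Q(u,v)=(1-\nu)(c\,p\,v_{\tau\tau}+2q\,v_{\bn\tau})-\la uv.
\end{equation}

\noindent\textit{Step 2. Linearization.}
Let $u\in\sK$ and $h=V\bn$, with $V$ smooth. A dot denotes the derivative of a trace in the direction $h$, with $\la$ and $a=\Pi u$ fixed. Let $u'\in\mathrm Z$ be the derivative of the pull-back of $u(h,\la,a)$, minus $\theta_h\cdot\nabla u$. Since $\dot\tau=(\partial_sV)\bn$, $\dot\bn=-(\partial_sV)\tau$ and $u_{\bn\bn}=-\nu p$, we get
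\begin{equation}\label{Dots}
\dot u=u'+V\partial_\bn u,\qquad\dot p=u'_{\tau\tau}+2q\,\partial_sV+Vu_{\bn\tau\tau},\qquad\dot q=u'_{\bn\tau}-cp\,\partial_sV+Vu_{\bn\bn\tau}.
\end{equation}
Differentiating the variational formulation, we find $\Pi u'=0$ and, for some $f\in F$,
\[
b_D(u',v)+\int_\Gamma VQ(u,v)\,ds=\int_Dfv\,dxdy,\qquad\forall v\in\sC_0^\infty(\Om).
\]
Define the curvature $\varkappa$ by $\partial_s\bn=\varkappa\tau$. Then $v_{\tau\tau}=\partial_s^2v+\varkappa\partial_\bn v$ and $v_{\bn\tau}=\partial_s\partial_\bn v-\varkappa\partial_sv$. From \eqref{Green} and \eqref{Qedge}, we deduce $\Delta^2u'-\la u'=f$ and
\begin{equation}\label{Data}
\begin{array}{l}
Mu'=(1-\nu)\big(2\partial_s(Vq)-c\varkappa Vp\big),\\[3pt]
Nu'=-(1-\nu)\big(c\,\partial_s^2(Vp)+2\partial_s(\varkappa Vq)\big)+\la Vu.
\end{array}
\end{equation}
These formulas are linear in $V$, and we extend them to complex $V$.

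\medskip\noindent\textit{Step 3. High frequency asymptotics.}
Let $\mathfrak m$ and $\mathfrak n$ be smooth functions supported in a proper arc of $\Gamma$. Let $w$ be the solution of \eqref{Bordered} for the data $(0,\xi^2\mathfrak me^{i\xi s},\xi^3\mathfrak ne^{i\xi s},0)$. We claim that, uniformly on $\Gamma$ as $\xi\to+\infty$,
\begin{equation}\label{WKB}
(w,\ \xi^{-2}w_{\tau\tau},\ \xi^{-2}w_{\bn\tau})=e^{i\xi s}\,(A,\ -A,\ i(A+B))+O(\xi^{-1}),
\end{equation}
where
\begin{equation}\label{AB}
(1-\nu)A+2B=\mathfrak m,\qquad(1-\nu)A-(1+\nu)B=\mathfrak n.
\end{equation}
The determinant of this system is $-(1-\nu)(3+\nu)\ne0$.

To prove the claim, use the coordinates $(s,t)$ of the collar, with $t<0$ in $D$, and set $\rho:=\xi t$. Consider the ansatz $\zeta(t)e^{i\xi s}e^\rho\sum_{j=0}^4\xi^{-j}P_j(s,\rho)$, where the $P_j$ are polynomials in $\rho$. To leading order, the equation is $(\partial_\rho^2-1)^2(e^\rho P_0)=0$ and the boundary operators are those of the half-plane. This gives $P_0=A+B\rho$ and \eqref{AB}. Each subsequent $P_j$ solves the same differential equation with a right-hand side of the form polynomial times $e^\rho$, and its two free coefficients are fixed by a system with the matrix of \eqref{AB}. The residual is $O(\xi^{-1})$ in the target space of \eqref{Bordered}. So the error is $O(\xi^{-1})$ in $\mathrm Z$, hence in $\sC^2$ near $\Gamma$, and \eqref{WKB} follows.

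Now take $V=\phi\,e^{i\xi s}$, with $\phi$ smooth and supported in a proper arc $\Sigma$. By \eqref{Data}, the leading part of $u'$ is $\xi^{-1}w$, with $\mathfrak m=2i(1-\nu)q\phi$ and $\mathfrak n=(1-\nu)cp\phi$. The other terms have the same form, with lower powers of $\xi$. Setting $z:=cp-2iq$, we obtain
\[
A=2iq\phi+\frac{2z\phi}{3+\nu},\qquad B=-\frac{(1-\nu)z\phi}{3+\nu}.
\]
Inserting this into \eqref{Dots}, we get
\begin{equation}\label{Symbol}
\dot u=V\partial_\bn u+O(\xi^{-1}),\qquad\dot p=-\frac{2\xi}{3+\nu}\,zV+O(1),\qquad\dot q=-\frac{2i\xi}{3+\nu}\,zV+O(1).
\end{equation}
If $p=q=0$ on $\Sigma$, a finer formula is needed. In this case $\nabla^2u=0$ on $\Sigma$, and differentiating along $\Sigma$ gives $u_{\bn\tau\tau}=0$. Therefore $\dot p=u'_{\tau\tau}$, $Mu'=0$ and $Nu'=\la Vu$. Then \eqref{WKB} yields
\begin{equation}\label{Symbol2}
\dot p=-\frac{2\la}{(1-\nu)(3+\nu)\,\xi}\,uV+O(\xi^{-2}).
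\end{equation}

\noindent\textit{Step 4. A chain of five conditions.}
Let $u,\psi\in\sK$ be non-zero, and write $\tilde p$, $\tilde q$, $\tilde z$ for the quantities associated with $\psi$. Consider the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&R&R^\sharp&\alpha\\\hline
(a)&u&\partial_\bn u&0\\
(b)&p\quad(\mbox{with }q\equiv0\mbox{ on }\Sigma)&u&-1\\
(c)&p&q&1\\
(d)&c^2p\tilde p+4q\tilde q&p\tilde p&1\\
(e)&Q(u,\psi)&c^2p\tilde p+4q\tilde q&1
\end{array}
\]
We say that $(\gamma,\la,u,\psi)$ is \emph{of the type} of a given row on $\Sigma$ if $R\equiv0$ and $R^\sharp\not\equiv0$ on $\Sigma$. In that case we have, uniformly on $\Gamma$,
\begin{equation}\label{Rdot}
\dot R=\xi^\alpha\big(\varsigma V+O(\xi^{-1})\big),\qquad\mbox{with a function }\varsigma\not\equiv0\mbox{ on }\Sigma.
\end{equation}
For $(a)$, $(b)$ and $(c)$, this follows directly from \eqref{Symbol} and \eqref{Symbol2}. For the last two rows, consider $R=\alpha_1p\tilde p+\alpha_2q\tilde q+\alpha_3u\psi$ with constant $\alpha_i$. By \eqref{Symbol},
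\[
\varsigma=-\frac2{3+\nu}\big(\alpha_1(z\tilde p+\tilde zp)+i\alpha_2(z\tilde q+\tilde zq)\big),\qquad\Re e\,\varsigma=-\frac4{3+\nu}\big(c\alpha_1p\tilde p+2\alpha_2q\tilde q\big).
\]
In case $(e)$, \eqref{Qedge} gives $(\alpha_1,\alpha_2)=(1-\nu)(c,2)$, so that $\Re e\,\varsigma$ is a non-zero multiple of $R^\sharp$. In case $(d)$, $\Re e\,\varsigma$ is a non-zero multiple of $c^3p\tilde p+8q\tilde q$. On $\Sigma$, this equals $c^2(c-2)p\tilde p$, and $c\ne0,2$. This proves \eqref{Rdot}.

Let us check that if $\gamma$ is not regular, one of the five types occurs for some $k$, $u$, $\psi$ and $\Sigma$.
\begin{itemize}
\item If $u\equiv0$ on an arc, we are in case $(a)$. Otherwise $u=\partial_\bn u=Mu=Nu=0$ there. The extension of $u$ by zero across the arc would then solve $\Delta^2u=\la u$, and analyticity would give $u=0$.
\item If $p\equiv0$ on an arc, we are in case $(c)$, or in case $(b)$, or $u\equiv0$ on the arc.
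\item If $Q(u,\psi)\equiv0$ on an arc, we are in case $(e)$, or in case $(d)$, or $p\tilde p\equiv0$ on the arc. In the last situation, $p$ or $\tilde p$ vanishes on a smaller arc, and the previous item applies to $u$ or to $\psi$.
\end{itemize}
In each case, we can shrink $\Sigma$ so that its endpoints have rational parameters.

\medskip\noindent\textit{Step 5. Conclusion.}
Fix a row, a rational arc $\Sigma$ and $d\ge1$. Consider a quadruple $(\gamma,\la,u,\psi)$ of this type, and set $e:=d+2r+1$. Choose distinct points $s_1,\dots,s_e$ inside $\Sigma$ where $\varsigma\ne0$. Choose $\phi_l\in\sC_0^\infty(\Sigma)$ with disjoint supports and $\phi_l(s_l)=1$, and set $V_l:=\phi_le^{i\xi(s-s_l)}$. By \eqref{Rdot}, the matrix $(\xi^{-\alpha}\dot R[V_l](s_j))_{j,l}$ tends to an invertible diagonal matrix as $\xi\to+\infty$. Therefore $V\mapsto(\dot R(s_j))_j$ is onto $\Cplx^e$, and its restriction to real $V$ is onto $\R^e$.

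Define $G(\gamma+h,\la',a,\tilde a):=(R(s_j))_j\in\R^e$, where $R$ is computed with $u(h,\la',a)$ and $u(h,\la',\tilde a)$. This is a submersion near $(\gamma,\la,\Pi u,\Pi\psi)$, with $2r+1$ auxiliary parameters. Extend the solutions by zero in the hole, and give the quadruples the topology of $\sE^\infty\times\R\times\mL^2_{\rm loc}(\Om)^2$. By Step 1, $G$ vanishes at the parameters of every nearby quadruple of the same type. The corresponding holes thus lie in a set of the form \eqref{Piece}. The topology is second countable, and there are countably many rows and rational arcs. So the non-regular holes have codimension at least $d$, for every $d$.\hfill$\square$

\section{Construction of trapped modes}\label{SecTrapped}

\subsection{A tunable resonator}

Fix a convex domain $K=\{0<x<1,\ |y|<H(x)\}$, with $H(x)=x$ near $0$, whose boundary is smooth except at the origin. Set $K^\delta:=\{(x,\delta y)\,|\,(x,y)\in K\}$. Let $0=\omega_1=\omega_2=\omega_3<\omega_4\le\dots$ be the eigenvalues of the free plate $K^\delta$, and let $(e_i)$ be an orthonormal basis of eigenfunctions. The thin limit used below is that of \cite{AFL}.

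\begin{lemma}\label{LemThin}
There is $\omega_*$ such that $\omega_4\le\omega_*$ for all $\delta$. For $\delta$ small enough, $e_4(0)\ne0$.
\end{lemma}
\begin{proof}
After rescaling to $K$, the energy is
\[
\int_K(1-\nu^2)u_{xx}^2+(\nu u_{xx}+\delta^{-2}u_{yy})^2+2(1-\nu)\delta^{-2}u_{xy}^2\,dxdy.
\]
Testing with a quadratic polynomial in $x$ orthogonal to the affine functions gives the bound on $\omega_4$.

Assume that $e_4(0)=0$ along a sequence $\delta\to0$. The rescaled eigenfunctions, normalized in $\mL^2(K)$, are bounded in $\mH^2(K)$. A subsequence converges weakly and uniformly, and $\omega_4\to\omega\ge0$. The limit is non-zero, its derivatives $\partial_{xy}$ and $\partial_{yy}$ vanish, and it is orthogonal to $1$ and $y$. So it is a function $e(x)$, with $e(0)=0$ and $\int_0^1He\,dx=0$. Testing with $\phi(x)-\frac12\nu\delta^2y^2\phi''(x)$ and passing to the limit, we get
\[
(1-\nu^2)\int_0^1He''\phi''\,dx=\omega\int_0^1He\phi\,dx,\qquad\forall\phi\in\sC^\infty([0;1]).
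\]
Hence $(1-\nu^2)H(x)e''(x)=\omega\int_0^x(x-t)H(t)e(t)\,dt$. In particular, $e''$ is bounded near $0$. Integrating twice, we obtain $e=e'(0)x+\mathcal Ve$, where $\mathcal V$ is a Volterra operator whose kernel is non-negative and locally bounded on $[0;1)$. The Neumann series shows that $e$ does not change sign. This contradicts $\int_0^1He\,dx=0$.
\end{proof}

Fix such a $\delta$ and $\la>0$. For $0<\rho<\rho_*:=(\omega_4/\la)^{1/4}$, there is a unique $G_\rho\in\mH^2(\rho K^\delta)$ such that $b_{\rho K^\delta}(G_\rho,v)=v(0)$ for all $v\in\mH^2(\rho K^\delta)$. By scaling,
\[
g(\rho):=G_\rho(0)=\sum_{i\ge1}\frac{\rho^2e_i(0)^2}{\omega_i-\rho^4\la}.
\]
Each term is non-decreasing in $\rho$. The sum of the first three is increasing and tends to $-\infty$ as $\rho\to0$. The fourth tends to $+\infty$ as $\rho\to\rho_*$. Therefore
\begin{equation}\label{Compliance}
g\mbox{ is an increasing homeomorphism from }(0;\rho_*)\mbox{ onto }\R.
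\end{equation}
Note that $\rho_*\le\ell:=(\omega_*/\la)^{1/4}$, and that $\ell$ is independent of $\delta$.

\subsection{Exactness of the codimensions}

\begin{theorem}\label{ThmSharp}
Let $n\in\N$, $k\in(k_n;k_{n+1}]$ and $d:=2n+1$.\\
1) There are $\gamma\in\sH^\infty$, a neighbourhood $\mathscr V$ of $\gamma$ and $h_1,\dots,h_d\in\sE^\infty$ such that, for every $\gamma'\in\mathscr V$, we have $\gamma'+\sum t_jh_j\in\sS(k)$ for some $t\in\R^d$. If $k<k_{n+1}$, the same holds with $k$ replaced by any $k'$ close to $k$, with the same $\mathscr V$ and $h_j$.\\
2) The set $\sS(k)$ has codimension exactly $2n+1$, and $\sS_n$ has codimension exactly $2n$.
\end{theorem}
\begin{proof}
We first deduce 2) from 1). If $\sS(k)$ had codimension at least $d+1$, Lemma \ref{LemSard} would give $\gamma'\in\mathscr V$ such that the family $\gamma'+\sum t_jh_j$ avoids $\sS(k)$. This contradicts 1). Next, take $k<k_{n+1}$. If $\sS_n$ had codimension at least $d$, then for some $\gamma'\in\mathscr V$ the family would meet $\sS_n$ for only countably many $t$. Each hole has countably many exceptional wavenumbers, whereas by 1) every $k'$ near $k$ is exceptional for some member of the family. This is again a contradiction. Together with Theorem \ref{ThmGeneric}, this proves 2).

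\medskip\noindent\textit{Step 1. A limit configuration.}
By Proposition \ref{PropRegular} and Theorem \ref{ThmGeneric}, there is a regular hole $\sO_0$ for which $k$ is not exceptional, arbitrarily close to the ellipse centred at $(0,1/2)$ with horizontal semi-axis $\ell+1$ and vertical semi-axis $1/4$. Let $D_0$ and $T_0$ be the associated domain and operator. Then $T_0$ is injective and $\dim\ker T_0^*=2n$.

No non-zero element of $\ker T_0^*$ vanishes on an arc. So the points of $\partial\sO_0$ whose evaluation functional lies in a given proper subspace of the dual of $\ker T_0^*$ form a nowhere dense set. By induction, we can choose distinct points $\bx_1,\dots,\bx_d$ on a short arc near the left tip of $\sO_0$, such that any $2n$ of the evaluations are independent on $\ker T_0^*$. The vectors $(c_j)\in\R^d$ such that
\[
\sum_{j=1}^dc_j\psi(\bx_j)=0,\qquad\forall\psi\in\ker T_0^*,
\]
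then form a line, whose non-zero elements have no zero component. Fix such a vector with $c_1=1$. There is a unique $u^0\in\mX$ such that $T_0u^0=\sum c_j\delta_{\bx_j}$, where $\delta_{\bx_j}$ is the evaluation at $\bx_j$.

Now choose $\delta$ so small that Lemma \ref{LemThin} applies and that the sets $\bx_j+\ell\overline{K^\delta}$ are disjoint and contained in $\sO_0\cup\{\bx_j\}$, with sides transversal to $\partial\sO_0$. By \eqref{Compliance}, there are $\rho_j\in(0;\rho_*)$ such that
\begin{equation}\label{Tuning}
u^0(\bx_j)+c_j\,g(\rho_j)=0,\qquad j=1,\dots,d.
\end{equation}
For $t$ in a small cube $[-t_0;t_0]^d$, set $K_j(t):=\bx_j+(1+t_j)\rho_jK^\delta$.

\medskip\noindent\textit{Step 2. A family of smooth holes.}
The domain $\sO_0\setminus\bigcup_j\overline{K_j(0)}$ has two convex corners at each $\bx_j$. Rounding them off inside the discs $B(\bx_j,\eps)$, we obtain a smooth hole $\sO_\eps$. Its complement $D_\eps$ contains $D_0$, the $K_j(0)$ and the points $\bx_j$. We use a fixed rounding profile at the scale $\eps$. After dilation by $1/\eps$, the sets $U_{j,\eps}:=D_\eps\cap B(\bx_j,2\eps)$ are then uniformly bi-Lipschitz to a fixed connected Lipschitz domain. Poincar\'e's inequality gives
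\[
\|v\|_{\mL^2(U_{j,\eps})}\le C\big(\eps\|\nabla v\|_{\mL^2(U_{j,\eps})}+\|v\|_{\mL^2(U_{j,\eps}\cap D_0)}\big).
\]
Apply this to $u$ and $\nabla u$, and use the local embedding $\mH^1\subset\mL^4$ in $D_0$. We obtain
\begin{equation}\label{Neck}
\|u\|_{\mH^1(U_{j,\eps})}\le C\eps^{1/2}\|u\|_{\mX}.
\end{equation}

Take $\zeta_j\in\sC_0^\infty(\sO_0)$ equal to $1$ near $\partial K_j(0)\setminus B(\bx_j,r_0)$, where $r_0$ is so small that $K_j(0)$ is a sector in $B(\bx_j,r_0)$. We require the supports to be disjoint, and that of $\zeta_j$ to avoid the other resonators. For $t_0$ small,
\[
\Psi_t(\bx):=\bx+\sum_{j=1}^dt_j\zeta_j(\bx)(\bx-\bx_j)
\]
is a diffeomorphism. It is the identity near $\overline{D_0}$ and maps $K_j(0)$ onto $K_j(t)$. Let $T_{\eps,t}$ be the operator $T$ in $D_{\eps,t}:=\Psi_t(D_\eps)$. Given $\alpha\in\R$, we look for $(u,f)\in\mX\times\R^d$ such that
\begin{equation}\label{Control}
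T_{\eps,t}u+\la\sum_{j=1}^df_j\mathbf 1_{K_j(t)}=0,\qquad\la\int_{K_1(t)}(u-f_1)\,dxdy=\alpha.
\end{equation}
By \eqref{IndT}, the corresponding operator has index $-2n+d-1=0$.

\medskip\noindent\textit{Step 3. Passage to the limit.}
Consider a bounded sequence of solutions of \eqref{Control}, with $\eps\to0$ and with $t$ and $\alpha$ convergent. After extraction, the vectors $f$ converge, and the restrictions to $D_0$ and to the rescaled resonators converge weakly. We denote the limits by $t$, $\alpha$, $f$, $u_0$ and $u_j$. Functions of $\mH^2$ are continuous and $\bx_j\in D_{\eps,t}$. By the compact embedding of $\mH^2$ into continuous functions on bounded Lipschitz domains, we get $u_0(\bx_j)=u_j(\bx_j)$.

Let $v_0\in\mW_\beta$ in $D_0$ and $v_j\in\mH^2(\R^2)$ be such that $v_0$ and $v_j$ are equal to one and the same constant near $\bx_j$. For small $\eps$, they define a test function in $D_{\eps,t}$. Since $b_{K_j(t)}(1,v)=-\la\int_{K_j(t)}v$, we obtain in the limit, using \eqref{Neck},
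\[
\langle T_0u_0,v_0\rangle+\sum_{j=1}^db_{K_j(t)}(u_j-f_j,v_j)=0.
\]
This extends by density to all families such that $v_0(\bx_j)=v_j(\bx_j)$. Indeed, an $\mH^2$ function vanishing at a point can be approximated by functions vanishing near that point: approximate it by smooth functions, and use a logarithmic cut-off for their linear part. So there are multipliers $c_j'$ such that
\[
T_0u_0=\sum_{j=1}^dc_j'\delta_{\bx_j},\qquad b_{K_j(t)}(u_j-f_j,v)=-c_j'v(\bx_j),\quad\forall v\in\mH^2(K_j(t)).
\]
Taking $v=1$ on $K_1(t)$ gives $c_1'=\alpha$. By Step 1, $c_j'=\alpha c_j$ and $u_0=\alpha u^0$. Moreover, $u_j-f_j=-\alpha c_jG_{(1+t_j)\rho_j}(\cdot-\bx_j)$. The condition $u_0(\bx_j)=u_j(\bx_j)$ and \eqref{Tuning} now give
\begin{equation}\label{LimitF}
f_j=\alpha\,c_j\big(g((1+t_j)\rho_j)-g(\rho_j)\big),\qquad j=1,\dots,d.
\end{equation}

If the limit $\alpha$ is zero, all the weak limits vanish, and so do the limits of the coefficients of the standing waves when $k$ is a threshold. By Rellich's theorem and \eqref{Neck}, the solutions then tend to zero in $\mH^1(D_{\eps,t}\cap\{|x|<2L\})$. The constant in \eqref{Apriori} is independent of $\eps$ and $t$, so they tend to zero in the norm of $\mX$.

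Arguing by contradiction, we deduce that $\|u\|_\mX+|f|\le C|\alpha|$ for all solutions of \eqref{Control}, all small $\eps$ and all $t\in[-t_0;t_0]^d$. The operator of \eqref{Control} is thus injective, hence invertible. For $\alpha=1$, the vector $f$ is a continuous function of $t$. It converges uniformly to the right-hand side of \eqref{LimitF} as $\eps\to0$.

\medskip\noindent\textit{Step 4. Degree argument.}
Take $\alpha=1$. By \eqref{Compliance}, we can fix $\eps$ so that
\begin{equation}\label{Signs}
\pm f_j/c_j>0\quad\mbox{on the face }t_j=\pm t_0,\qquad j=1,\dots,d.
\end{equation}
Let $\gamma$ parametrize $\partial\sO_\eps$ and set $h_j:=(\zeta_j\circ\gamma)(\gamma-\bx_j)$. The diffeomorphism $\Psi_t+\theta_h$ maps $\gamma$ to $\gamma+h+\sum t_jh_j$.

Pull \eqref{Control} back to $D_\eps$ by $\Psi_t$. Then replace its first operator by the pull-back, under $\Psi_t+\theta_h$, of the operator $T$ of this new hole. If $k<k_{n+1}$, replace also $k$ by $k'$ in this operator. For small $h$ and $k'-k$, this is a small perturbation, uniformly in $t$. So the problem remains invertible, $f$ remains continuous in $t$, and \eqref{Signs} persists. The Poincar\'e-Miranda theorem provides $t$ such that $f=0$. The corresponding $u$ is non-zero because $\alpha=1$, and it belongs to $\ker T$. This proves 1), with $\gamma'=\gamma+h$.
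\end{proof}

\begin{remark}
The bound $k\ge k_1$ in Theorem \ref{ThmGeneric} is optimal. By Theorem \ref{ThmSharp}, any $k<k_1$ is exceptional for some hole. Estimate \eqref{Apriori} holds with $\beta=0$ below $k_1$, so the spectrum is discrete there. By the min-max principle, all nearby holes then have an exceptional wavenumber close to $k$.
\end{remark}

\begin{remark}
In the simply supported case, every hole has an exceptional wavenumber below $k_1=\pi$. This follows from a test function in the manner of \cite{GoJa}. Take $\la=\pi^4$ and $u_R:=\zeta_R(x)\sin(\pi y)$, with $\zeta_R$ as in the proof of Theorem \ref{ThmGiven}. Since $Q(\sin\pi y,\sin\pi y)=0$ pointwise, we have $b_D(u_R,u_R)=b_\Om(u_R,u_R)=O(1/R)$. If $v\in\sC_0^\infty(\Om)$ is equal to $1$ near $\overline\sO$, then $b_D(u_R,v)=\pi^4\int_\sO\sin(\pi y)\,dxdy>0$ for large $R$. Hence $b_D(u_R-\eps v,u_R-\eps v)<0$ for $\eps$ small and then $R$ large, and there is an eigenvalue below $\pi^4$.
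\end{remark}

\section{Concluding remarks}\label{SecConclusion}

For both boundary conditions, the Fredholm alternative of \cite{BCF} reduces for a generic hole to its first case at all $k\ge k_1$, and the exceptional holes have the codimension predicted by the number of propagating modes. Several questions remain open. The codimensions were computed for smooth holes only; in lower regularity we proved genericity in the sense of Baire. We have no geometric criterion which guarantees uniqueness at all $k\ge k_1$ for one prescribed hole. We also do not know whether a single hole can have infinitely many exceptional wavenumbers.

\section*{Appendix}
\setcounter{section}{1}\setcounter{lemma}{0}\renewcommand{\thesection}{\Alph{section}}

Let $\sT_l\subset\sE^\infty$ be the space of trigonometric polynomials of degree at most $l$. We call a subset of $\sE^\infty$ \emph{negligible} if it is covered by countably many closed sets, each of which meets all the translates of some $\sT_l$ in sets of Lebesgue measure zero. Such a set is meagre. By Fubini's theorem, it has probability zero for the random curves described in Section \ref{SecSetting}. The following is a form of the parametric transversality theorem.

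\begin{lemma}\label{LemSard}
Let $S\subset\sE^\infty$ have codimension at least $d$, and let $h_1,\dots,h_e\in\sE^\infty$ with $0\le e\le d$. For all $\gamma$ outside a negligible set, $\{t\in\R^e\,|\,\gamma+\sum t_jh_j\in S\}$ is empty if $e<d$, and at most countable if $e=d$.
\end{lemma}
\begin{proof}
It suffices to consider one set of the form \eqref{Piece}. The map $\tilde G(\gamma,a,t):=G(\gamma+\sum t_jh_j,a)$ is a submersion, and trigonometric polynomials are dense in $\sE^4$. So its domain is covered by countably many open sets, on each of which $\tilde G$ is a submersion already in the directions of $\sT_l\times\R^{r+e}$, for some $l$.

Fix one of these open sets. Let $Z$ be the set of $\gamma$ such that $\tilde G(\gamma,\cdot)$ has a zero there at which its differential is not onto. Then $Z$ is an $F_\sigma$ set, as the projection of an $F_\sigma$ set along $\R^{r+e}$. Above a translate of $\sT_l$, the zeros of $\tilde G$ form a $\sC^1$ manifold of dimension $\dim\sT_l+e-d\le\dim\sT_l$. The trace of $Z$ on this translate is the set of critical values of the projection, and it has measure zero by Sard's theorem. Thus $Z$ is negligible.

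Outside the union of the sets $Z$, all the zeros of $\tilde G(\gamma,\cdot)$, which maps an open subset of $\R^{r+e}$ to $\R^{r+d}$, are regular. There is none if $e<d$, and they are isolated if $e=d$.
\end{proof}

\end{document}
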